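\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{addendum}[theorem]{Addendum}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title[Two measures of maximal entropy or an $su$-torus]{Two measures of maximal entropy or an $su$-torus: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rocha and Tahzibi proved that a partially hyperbolic diffeomorphism of $\T^3$ with compact center leaves, one of which carries a north--south dynamics, has either exactly two ergodic measures of maximal entropy or an $su$-torus. We give a short proof that needs no Pesin theory, no entropy along foliations and no quoted invariance principle. The strong foliations are treated as flows. One large deviation estimate then shows both that the maximal measures with non-positive center exponent are invariant under the unstable flow and that there is only one of them. The proof works in class $C^1$.
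\end{abstract}

\maketitle

\section{Introduction}

An invariant probability measure of a map $f$ has maximal entropy if its entropy equals $h_{top}(f)$. Throughout, \emph{m.m.e.}\ stands for an \emph{ergodic} measure with this property. Every $C^\infty$ diffeomorphism of a closed manifold has one \cite{N}, and a transitive Anosov diffeomorphism has exactly one. For the systems considered here existence is easy, and the problem is to count.

\begin{definition}
A diffeomorphism $f$ of a closed $3$-manifold $M$ is \emph{partially hyperbolic} if $TM$ is a sum $E^s\oplus E^c\oplus E^u$ of continuous invariant line bundles such that, for some $N\geq1$ and at every point,
$$
\|Df^N|E^s\|<\|Df^N|E^c\|<\|Df^N|E^u\|,\qquad \|Df^N|E^s\|<1<\|Df^N|E^u\|.
$$
It is \emph{dynamically coherent} if $E^{cs}=E^s\oplus E^c$ and $E^{cu}=E^c\oplus E^u$ are tangent to invariant foliations $\F^{cs}$ and $\F^{cu}$. These intersect in the center foliation.
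\end{definition}

We write $\F^s$ and $\F^u$ for the strong foliations. The \emph{accessibility class} of a point is the smallest set that contains it and is saturated by both of them. An \emph{$su$-torus} is an accessibility class homeomorphic to $\T^2$. The center exponent of an ergodic measure is $\lambda_c(\mu)=\int\log\|Df|E^c\|\,d\mu$.

Suppose that $f$ is $C^2$ and dynamically coherent, with compact center leaves. When $M$ is a single accessibility class, F.~Rodriguez Hertz, M.~A.~Rodriguez Hertz, Tahzibi and Ures \cite{RHRHTU} showed that either there is a unique m.m.e., with $\lambda_c=0$, or there are finitely many, all with $\lambda_c\neq0$ and with both signs present. On nilmanifolds other than $\T^3$, Ures, Viana and Yang \cite{UVY} showed that the number in the second case is two. On $\T^3$, products show that no bound holds without a further hypothesis. Rocha and Tahzibi \cite{RT} found one: if some periodic center leaf has just one sink and one source, then there are exactly two m.m.e.'s unless there is an $su$-torus. For later work on $\T^3$, see Crisostomo and Cubas \cite{CC}.

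The proof in \cite{RT}, the only one we know, draws on three substantial results:
\begin{itemize}
\item the invariance principle of Avila and Viana \cite{AV};
\item the description of the supports of m.m.e.'s in \cite{UVY}, which uses Markov partitions, the entropy criterion of \cite{TY} and Pesin stable manifolds;
\item the twin measure construction of \cite{RHRHTU}, which also uses Pesin theory.
\end{itemize}
We assume none of them. Apart from textbook measure theory and convexity, we use only the standard description of the quotient dynamics, recalled in Theorem~\ref{structure}.

\section{Statement of results}

A center leaf of period $\tau$ has \emph{$k$-Morse--Smale dynamics} if $f^\tau$ restricts to a Morse--Smale map of that circle with $k$ sinks and $k$ sources. The following is \cite[Theorem 2.1]{RT}, with $C^1$ in place of $C^2$.

\begin{theorem}\label{main}
Let $f$ be a $C^1$ dynamically coherent partially hyperbolic diffeomorphism of $\T^3$ with compact center leaves. Assume that some center leaf, of period $\tau$, has $1$-Morse--Smale dynamics. Then at least one of the following holds:
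\begin{enumerate}
\item $f$ has exactly two m.m.e.'s, one with $\lambda_c<0$ and one with $\lambda_c>0$;
\item there is an $su$-torus invariant under $f^\tau$ and under $f^2$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{RT} the torus is simply called invariant, and the proof starts by assuming that the leaf is fixed, so that invariance refers to $f^\tau$. The torus in (2) is $f$-invariant whenever $\tau$ is odd. For even $\tau$ it may be exchanged with a second one, and Section~\ref{example} shows that this cannot be excluded.
\end{remark}

The same argument lowers the bound $2(k+\lfloor k/2\rfloor)$ of \cite[Addendum 2.3]{RT} to $2k$.

\begin{addendum}\label{add}
If the leaf has $k$-Morse--Smale dynamics and there is no periodic $su$-torus, then every m.m.e.\ has $\lambda_c\neq0$, and each sign occurs at least once and at most $k$ times.
\end{addendum}

Here is the plan. The unstable foliation is the orbit foliation of a flow, and we call an $f$-invariant measure a $u$-state if this flow preserves it. On each unstable segment, the points whose time averages stay away from the $u$-states have exponentially small measure (Lemma~\ref{ld}). We use this twice. Applied to the segments through a fine net, it shows that every m.m.e.\ with $\lambda_c\leq0$ is a $u$-state. Applied to the segment through the sink, it shows that, in the absence of a torus, there is only one ergodic $u$-state. The inverse map gives the other measure.

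Several ingredients are borrowed. The $u$-states are the $\nu$-Gibbs $u$-states of \cite{UVY}, and flows along unstable leaves go back at least to Marcus \cite{M}. Estimates like Lemma~\ref{ld} are known for Gibbs $u$-states; see Dolgopyat \cite{D} and Crovisier, Yang and Zhang \cite{CYZ}. The statement of Proposition~\ref{ip} is a case of the invariance principle of Ledrappier \cite{L} and Avila--Viana \cite{AV}, for which Gan, Tong and Yang \cite{GTY} gave a $C^1$ proof through an entropy formula. We have not seen its derivation from Lemma~\ref{ld} elsewhere. The two ways of producing a torus (Lemmas~\ref{both} and~\ref{sink}) are shortened from \cite{RT}. The uniqueness step is the Hopf argument of Bonatti and Viana \cite{BV}, also used in \cite{UVY,CC}.

\section{Quotient dynamics and $u$-states}

From now on $M=\T^3$, and $f$ is $C^1$, partially hyperbolic and dynamically coherent, with compact center leaves. No periodic leaf is needed in this section. Let $\eta$ be Haar measure on $\T^2$.

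\begin{theorem}\label{structure}
There are a hyperbolic automorphism $A$ of $\T^2$ and a continuous circle bundle $\pi:M\to\T^2$, whose fibers $M_x=\pi^{-1}(x)$ are the center leaves, such that:
\begin{enumerate}
\item $\pi\circ f=A\circ\pi$;
\item the leaves of $\F^{cs}$ and $\F^{cu}$ are the preimages of the stable and unstable lines of $A$, and $\pi$ maps each leaf of $\F^s$ or $\F^u$ homeomorphically onto such a line;
\item the m.m.e.'s of $f$ are the ergodic measures $\mu$ with $\pi_*\mu=\eta$.
\end{enumerate}
\end{theorem}

This is the common starting point of \cite{RHRHTU,UVY,RT}. For (1) and (2) see \cite[Section 3]{RHRHTU} and \cite{H}. Orientability is assumed in \cite{RHRHTU} to rule out singular fibers, which a Seifert fibration of $\T^3$ cannot have. A strong leaf covers its line, and hence is homeomorphic to it, because it is transverse to the compact fibers inside its $cs$- or $cu$-leaf. Item (3) follows from \cite{LW}, since the fibers carry no entropy; see \cite[Section 4]{RHRHTU}.

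\subsection{The strong flows}

Let $e_u,e_s$ be unit eigenvectors of $A$, with eigenvalues $\lambda,\lambda'$, where $|\lambda|>1>|\lambda'|$. Let $u_tz$ be the point of $\F^u(z)$ above $\pi(z)+te_u$, and let $s_tz$ be the point of $\F^s(z)$ above $\pi(z)+te_s$. These are continuous flows on $M$. They permute the center leaves, each $u_t$ maps $cs$-leaves homeomorphically onto $cs$-leaves, and
\begin{equation}\label{comm}
f\circ u_t=u_{\lambda t}\circ f,\qquad f\circ s_t=s_{\lambda't}\circ f.
\end{equation}

A \emph{$u$-state} is a probability measure invariant under $f$ and under every $u_t$. We define \emph{$s$-states} likewise. The $u$-states form a compact convex set $\U$. A \emph{plaque} is an orbit segment $P=\{u_tz:0\leq t\leq\ell\}$ with $1\leq\ell\leq2$, and $m_P$ is the probability measure $dt/\ell$ on it. We write $S_n\varphi=\sum_{j=0}^{n-1}\varphi\circ f^j$. The \emph{basin} $B(\mu)$ is the set of points where $\frac1nS_n\varphi\to\int\varphi\,d\mu$ for every continuous $\varphi$.

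\begin{lemma}\label{states}
{\rm(a)} If $P_i$ are plaques and $N_i\to\infty$, every limit of $\frac1{N_i}\sum_{j<N_i}f^j_*m_{P_i}$ is a $u$-state. In particular $\U\neq\emptyset$.

{\rm(b)} Every $u$-state projects to $\eta$, and every extreme point of $\U$ is ergodic.
\end{lemma}

\begin{proof}
(a) The limit is $f$-invariant as usual. By \eqref{comm}, $f^j_*m_P$ is the uniform measure on an orbit segment of duration at least $|\lambda|^j$. So $u_t$ moves it by at most $2|t||\lambda|^{-j}$ in total variation, and the limit is $u_t$-invariant.

(b) The linear flow in direction $e_u$ preserves only $\eta$. If $\nu\in\U$ is not ergodic, there is a continuous $\psi$ for which $\psi^-=\limsup\frac1n\sum_{j<n}\psi\circ f^{-j}$ is not almost everywhere constant. The function $\psi^-$ is invariant under $f$ and, by \eqref{comm}, under every $u_t$. Restricting $\nu$ to a suitable set $\{\psi^->b\}$ and to its complement shows that $\nu$ is not extreme.
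\end{proof}

\subsection{Two estimates}

\begin{lemma}\label{ld}
Let $\varphi:M\to\R$ be continuous, with $\int\varphi\,d\nu<0$ for all $\nu\in\U$. There are $C,\alpha>0$ such that, for all $z\in M$ and $n\geq1$,
$$
\operatorname{Leb}\{t\in[-1,1]:S_n\varphi(u_tz)\geq0\}\leq Ce^{-\alpha n}.
$$
\end{lemma}

\begin{proof}
Choose $\kappa>0$ with $\max_{\nu\in\U}\int\varphi\,d\nu<-2\kappa$. By Lemma~\ref{states}(a), for all large $N$ we have $\int S_N\varphi\,dm_P\leq-2\kappa N$ for every plaque $P$.

Cut $P$ into equal pieces $P_1,\dots,P_q$ such that each $f^NP_i$ is a plaque. The segment $f^jP_i$ has duration at most $2|\lambda|^{j-N}$. By uniform continuity, the oscillation of $S_N\varphi$ on $P_i$ is therefore at most $\kappa N$ once $N$ is large, independently of $P$. Fix such an $N$.

The numbers $b_i=\frac1N\max_{P_i}S_N\varphi$ satisfy $|b_i|\leq\|\varphi\|_\infty$ and have mean at most $-\kappa$. Since $e^x\leq1+x+x^2$ for $|x|\leq1$, a small $\theta>0$, independent of $P$, gives
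$$
\frac1q\sum_ie^{\theta b_i}\leq\rho:=1-\theta\kappa+\theta^2\|\varphi\|_\infty^2<1.
$$
Put $Z_n=\sup_P\int e^{\theta S_n\varphi/N}dm_P$. For every plaque $P$,
$$
\int e^{\theta S_{N+n}\varphi/N}dm_P\leq\frac1q\sum_ie^{\theta b_i}\int e^{\theta S_n\varphi/N}dm_{f^NP_i}\leq\rho Z_n.
$$
So $Z_n$ decays exponentially, and $m_P\{S_n\varphi\geq0\}\leq Z_n$.
\end{proof}

Fix a continuous Riemannian metric for which $E^s\perp E^c$ and $\|Df|E^s\|\leq\|Df|E^c\|$ everywhere. (On each of the three line bundles use the norm $\prod_{j<N}|Df^jv|^{1/N}$, with $N$ as in the definition of partial hyperbolicity, and declare the bundles orthogonal.) Then
$$
\varphi^c:=\log\|Df|E^c\|=\log\|Df|E^{cs}\|.
$$
Let $d_{cs}$ be the distance inside $cs$-leaves.

\begin{lemma}\label{growth}
Suppose that $\limsup\frac1nS_n\varphi^c(z)<\beta$. There are $D,\delta>0$ with the following property. If $w\in\F^{cs}(z)$ and $De^{\beta j}d_{cs}(z,w)<\delta$ for $0\leq j<n$, then
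$$
d_{cs}(f^nz,f^nw)\leq De^{\beta n}d_{cs}(z,w).
$$
\end{lemma}

\begin{proof}
Choose $\gamma,D>0$ with $e^{S_j\varphi^c(z)+j\gamma}\leq De^{\beta j}$ for all $j\geq0$. Choose $\delta$ so that $\varphi^c$ differs by at most $\gamma$ at any two $\delta$-close points. As long as $d_{cs}(f^jz,f^jw)<\delta$, the next iterate multiplies this distance by at most $e^{\varphi^c(f^jz)+\gamma}$. The claim follows by induction.
\end{proof}

\subsection{The invariance principle}

\begin{proposition}\label{ip}
An m.m.e.\ $\mu$ with $\lambda_c(\mu)\leq0$ is a $u$-state. An m.m.e.\ with $\lambda_c(\mu)\geq0$ is an $s$-state.
\end{proposition}

\begin{proof}
The second assertion is the first one for $f^{-1}$. Suppose that $\lambda_c(\mu)\leq0$ and $\mu\notin\U$. By the Hahn--Banach theorem there is a continuous $\varphi$ with
$$
\int\varphi\,d\mu>0>\int\varphi\,d\nu\qquad\text{for all }\nu\in\U.
$$
Let $\alpha$ be given by Lemma~\ref{ld}, and put $\varepsilon=\alpha/4$. Choose $e^{-\varepsilon n}$-dense sets $Y_n\subset M$ with $O(e^{3\varepsilon n})$ points, and let
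$$
E_n=\{\pi(y)+te_u+\sigma e_s:\ y\in Y_n,\ |t|\leq1,\ |\sigma|\leq1,\ S_n\varphi(u_ty)\geq0\}.
$$
Then $\eta(E_n)=O(e^{3\varepsilon n-\alpha n})$ is summable. Since $\pi_*\mu=\eta$, the Borel--Cantelli lemma and Birkhoff's theorem give a point $z\in B(\mu)$ with $\pi(z)\notin E_n$ for all large $n$.

Take $y_n\in Y_n$ within $e^{-\varepsilon n}$ of $z$. By transversality, for large $n$ the local unstable leaf of $y_n$ meets the local $cs$-leaf of $z$ at a point $w_n=u_{t_n}y_n$ with $d_{cs}(z,w_n)=O(e^{-\varepsilon n})$. Moreover $\pi(z)=\pi(y_n)+t_ne_u+\sigma_ne_s$ with $t_n,\sigma_n\to0$. As $\pi(z)\notin E_n$, we get $S_n\varphi(w_n)<0$ for large $n$.

On the other hand, $\frac1nS_n\varphi^c(z)\to\lambda_c(\mu)\leq0$. Lemma~\ref{growth} with $\beta=\varepsilon/2$ gives
$$
\max_{0\leq j\leq n}d_{cs}(f^jz,f^jw_n)=O(e^{-\varepsilon n/2}).
$$
Hence $\frac1nS_n\varphi(w_n)$ has the same limit as $\frac1nS_n\varphi(z)$, namely $\int\varphi\,d\mu>0$. This is a contradiction.
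\end{proof}

\section{Proof of results}

\subsection{Proof of Theorem~\ref{main}}

Let $M_p$ be the Morse--Smale leaf, with sink $a$ and source $r$. For $v=te_u+\sigma e_s\in\R^2$ put $h_v=u_t\circ s_\sigma$. This homeomorphism depends continuously on $v$ and maps $M_x$ onto $M_{x+v}$. We first describe two situations that force a torus.

\begin{lemma}\label{both}
If some $u$-state $\mu$ is also an $s$-state, then alternative {\rm(2)} holds.
\end{lemma}

\begin{proof}
Write $\mu=\int\mu_x\,d\eta(x)$ with $\mu_x$ carried by $M_x$. Since $f$ and $h_v$ preserve $\mu$, for each $v$ we have
\begin{equation}\label{equiv}
(h_v)_*\mu_x=\mu_{x+v},\qquad f_*\mu_x=\mu_{Ax}
\end{equation}
for almost every $x$. By Fubini's theorem there is $x_0$ such that $\mu_{x_0+v}=(h_v)_*\mu_{x_0}$ for almost every $v$. The right side is continuous in $v$ and agrees almost everywhere with a $\mathbb Z^2$-periodic map, so it is periodic. Thus $x\mapsto\mu_x$ has a continuous version, and for this version \eqref{equiv} holds for all $x$.

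In particular $\mu_p$ is $f^\tau$-invariant, so $R=\supp\mu_p\subset\{a,r\}$. The set $K=\bigcup_x\supp\mu_x$ is invariant under $f$ and both flows, and $K\cap M_{p+v}=h_vR$ for all $v$. Hence $\pi:K\to\T^2$ is a covering with $\#R$ sheets, whose components are the tori $\{h_vz:v\in\R^2\}$, $z\in R$. Each component is invariant under both flows, so it is the accessibility class of $z$. It is $f^\tau$-invariant because $f^\tau z=z$, and it is $f^2$-invariant because $f$ permutes at most two components.
\end{proof}

\begin{lemma}\label{sink}
If the support $K$ of a $u$-state does not contain $a$, then $K$ is an $f$-invariant $su$-torus.
\end{lemma}

\begin{proof}
The compact set $K$ is invariant under $f$ and the flow $u_t$, and $\pi(K)=\T^2$. For $y\in M_p\setminus\{r\}$, \eqref{comm} gives $f^{n\tau}(s_\sigma y)\to a$. Therefore $K\cap M_{p+\sigma e_s}=\{s_\sigma r\}$ for all $\sigma$. Applying $u_t$, we get $K\cap M_{p+v}=\{h_vr\}$ for all $v$. So $\pi:K\to\T^2$ is a homeomorphism. The stable line of $p$ is dense in $\T^2$, so $\F^s(r)$ is dense in $K$, and $K$ is invariant under the flow $s_t$ too. It is thus the accessibility class of $r$.
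\end{proof}

Now assume that alternative (2) fails.

\medskip
\noindent\emph{Step 1: for almost every $t\in[-1,1]$, all points of a neighborhood of $u_ta$ in its $cs$-leaf are forward asymptotic to $u_ta$.}

An ergodic $u$-state is an m.m.e.\ by Lemma~\ref{states}(b). If it had $\lambda_c\geq0$, it would be an $s$-state by Proposition~\ref{ip}, which Lemma~\ref{both} forbids. So every ergodic $u$-state has $\lambda_c<0$. The maximum of $\int\varphi^c\,d\nu$ over $\U$ is attained at an extreme point, so it is less than some $-\kappa<0$. Lemma~\ref{ld} for $\varphi^c+\kappa$ and the Borel--Cantelli lemma give
$$
\limsup\tfrac1nS_n\varphi^c(u_ta)\leq-\kappa\qquad\text{for almost every }t\in[-1,1].
$$
Apply Lemma~\ref{growth} with $\beta=-\kappa/2$.

\medskip
\noindent\emph{Step 2: if $\mu$ is an ergodic $u$-state and $a\in\supp\mu$, then $u_ta\in B(\mu)$ for almost every $t\in[-1,1]$.}

The set
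$$
G=\{z:\ u_tz\in B(\mu)\text{ for almost every }t\in\R\}
$$
is a union of unstable leaves. It has full $\mu$-measure by Fubini's theorem, since every $u_t$ preserves $\mu$. So $a$ is a limit of points of $G$. Sliding these along their unstable leaves, we obtain points $z_i\in G$ that converge to $a$ inside $\F^{cs}(a)$. For almost every $t$, all the points $u_tz_i$ lie in $B(\mu)$, and they converge to $u_ta$ inside its $cs$-leaf. By Step~1 they are forward asymptotic to $u_ta$ for large $i$. Hence $u_ta\in B(\mu)$.

\medskip
\noindent\emph{Step 3: conclusion.}

Ergodic $u$-states exist by Lemma~\ref{states} and the Krein--Milman theorem, and all of them have $a$ in their support by Lemma~\ref{sink}. Distinct measures have disjoint basins, so Step~2 shows that there is exactly one, $\mu^-$. We saw in Step~1 that $\lambda_c(\mu^-)<0$. By Proposition~\ref{ip}, $\mu^-$ is the only m.m.e.\ with $\lambda_c\leq0$.

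The same argument for $f^{-1}$, whose sink is $r$, shows that there is exactly one m.m.e.\ $\mu^+$ with $\lambda_c\geq0$, and that $\lambda_c(\mu^+)>0$. This is alternative (1). \qed

\subsection{Proof of Addendum~\ref{add}}

Replace $\tau$ by a multiple so that $f^\tau$ fixes all sinks and sources in $M_p$. The proof of Lemma~\ref{both} now yields a covering with at most $2k$ sheets, whose components are periodic $su$-tori. So no $u$-state is an $s$-state.

Suppose that the support $K$ of a $u$-state contains no sink, and put $R=K\cap M_p$. Forward iteration, as in Lemma~\ref{sink}, shows that $R$ consists of sources and that $K\cap M_{p+\sigma e_s}\subset s_\sigma R$. When $p+\sigma e_s$ lies on the unstable line of $p$, both sets have $\#R$ points, so they are equal. Such $\sigma$ are dense and $K$ is closed, so equality holds for all $\sigma$. Hence $K\cap M_{p+v}=h_vR$ for all $v$, and $K$ is a finite covering of $\T^2$. The union of the stable leaves through $R$ is dense in $K$, so $K$ is invariant under both flows. Its components are then periodic $su$-tori, which we excluded.

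Thus the support of every $u$-state contains a sink. Steps 1 and 2 apply to each sink and show that it lies in the support of at most one ergodic $u$-state. So there are between $1$ and $k$ ergodic $u$-states, all with $\lambda_c<0$. Conclude as in Step~3. \qed

\subsection{An example with two exchanged tori}\label{example}

Let $A$ be a hyperbolic automorphism with an orbit $\{p,q\}$ of period two, and let $\xi_t$ be the flow of $\dot\theta=\sin2\pi\theta$ on $\R/\mathbb Z$. Take a small smooth function $b:\T^2\to\R$ with $b(p)>0=b(q)$, and set
$$
f(x,\theta)=\big(Ax,\ \xi_{b(x)}(\theta)+\tfrac12\big).
$$
On the leaf over $p$ we have $f^2=\xi_{b(p)}$, so Theorem~\ref{main} applies with $\tau=2$. The sets $\{\theta=0\}$ and $\{\theta=\frac12\}$ are $su$-tori, and $f$ exchanges them.

The average of the Haar measures of these two tori is an m.m.e.\ with center exponent $\frac12\int(2\pi b-2\pi b)\,d\eta=0$. So alternative (1) fails. An $f$-invariant $su$-torus would meet the leaf over $p$ in a nonempty closed $f^2$-invariant set. It would therefore contain $(p,0)$ or $(p,\frac12)$ and coincide with one of the two exchanged tori, which is impossible. Hence $f^\tau$ cannot be replaced by $f$ in alternative (2).

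\end{document}
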